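\documentclass[10pt]{llncs}

\usepackage{amsmath}

\begin{document}

\title{Fast Set Intersection Without a Tree}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}

\maketitle

\begin{abstract}
Cohen and Porat showed that sets of total size $N$ can be stored in $O(N)$
words so that the $k$ common elements of any two of them are reported in
$O(\sqrt{N(k+1)})$ worst case time. We prove their theorem with one rule and
two inequalities. The rule is to store the intersection of $A$ and $B$ when
$|A\cap B|+1\le |A||B|/N$, and to scan the smaller set otherwise.
\end{abstract}

\section{Introduction and Related Work}
A search engine that is asked for the documents containing two words has to
intersect two lists. Both lists may be long while the answer is short. Since
the lists are known before the query arrives, one hopes to preprocess them,
in little extra space, so that short answers are found quickly.

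Cohen and Porat \cite{CP10} named this the \emph{fast set intersection}
problem. For sets of total size $N$ they obtained $O(N)$ space and
$O(\sqrt{N(k+1)})$ query time, where $k$ is the size of the answer. Their
structure is a binary tree that splits the elements recursively by weight,
setting one element aside at each split. Each node has a bit matrix recording
which of its large sets meet, and the $O(N\log N)$ bits are packed into
words. The query time is derived by counting the visited nodes and combining
the inequalities of Cauchy--Schwarz and Kraft. Kopelowitz, Pettie and Porat
\cite{KPP15} gave a dynamic version, slower by a factor of $\sqrt{\log N}$.
It also uses a tree over the elements, with tables at the nodes and a
concavity argument. Lu and Tao \cite{LT23} extended the tree method to
queries on more than two sets.

Solutions without such a tree are known when more space is allowed.
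Goldstein, Lewenstein and Porat \cite{GLP19} store the intersection of every
two sets of size at least $T$, and answer the other queries by a scan. This
takes $O(N^2/T)$ space and $O(T+k)$ time, so in linear space it guarantees
only $O(N)$ time. A recent preprint of Smith \cite{Smith26} improves this
tradeoff by a polynomial factor, with space that is still superlinear. Indexes
for document retrieval with several patterns \cite{HSTV10,BGST18} precompute
answers at several scales of the output size. Applied to sets, this idea
gives a table for each power of two $t$, holding up to $t$ common elements
for every two sets larger than $\sqrt{Nt}$. Each table takes $O(N)$ words,
and adding these bounds gives $O(N\log N)$.

In this paper we give a short proof of the theorem of Cohen and Porat, with
the same bounds in the same model. The choice between a stored answer and a
scan is the one made in \cite{GLP19}. Keeping longer answers for larger sets
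is in the spirit of \cite{HSTV10,BGST18}, and letting a long answer pay for a
slow search is the principle of Chazelle's filtering search
\cite{Chazelle86}. What we add is the rule that decides which answers to
store, which to our knowledge is new: the pair $A,B$ gets a budget of
$|A||B|/N$ words, and its answer is stored if it fits. The budgets add up to
exactly $N$, and an answer that does not fit is long enough to pay for the
scan. No recursion, size classes or bit packing are needed.

The rest of the paper is arranged as follows. Sect.~\ref{sec:problem} states
the problem and the model. Sect.~\ref{sec:solution} contains the whole proof.
Sect.~\ref{sec:variants} shows that hashing can be avoided, and that the same
rule handles more space and more sets. We conclude in
Sect.~\ref{sec:conclusions}.

\section{Fast Set Intersection Problem}\label{sec:problem}

\begin{definition}
Let $S_1,\ldots,S_m$ be non-empty subsets of $\{1,\ldots,c\}$, with sizes
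$s_i=|S_i|$ and total size $N=\sum_i s_i$. The \emph{fast set intersection}
(FSI) problem asks for a data structure that, given $i$ and $j$, lists
$S_i\cap S_j$. We write $k_{ij}=|S_i\cap S_j|$, or just $k$ when the query is
understood.
\end{definition}

As in \cite{CP10}, we work on a word RAM and measure space in words. A word
holds an element or an integer of $O(\log N)$ bits. We also use the same
static hash tables, due to Fredman, Koml\'os and Szemer\'edi \cite{FKS84}:
$n\ge1$ word-sized keys, each with an attached pointer, can be stored in
$O(n)$ words so that a lookup takes $O(1)$ worst case time. Such a table is
built in $O(n)$ expected time.

There are two naive ways to answer a query. The first is to read a stored
copy of the answer, in $O(k+1)$ time. The second is to \emph{scan}: look up
each element of the smaller set in a hash table of the other set, and report
those that are found. A scan takes $O(\min(s_i,s_j))$ time. Our solution only
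chooses between the two.

Cohen and Porat write their query time as $O(\sqrt{Nk}+k)$. For
$1\le k\le N$ this is the same as $O(\sqrt{N(k+1)})$. For $k=0$ it has to be
read as $O(\sqrt N)$, which is what their algorithm spends on two disjoint
sets of size $\lfloor\sqrt N\rfloor$. We therefore use the form with $k+1$,
in which their theorem is also quoted in \cite{KPP15}.

\section{Fast Set Intersection Solution}\label{sec:solution}

\subsection{Preprocessing}

\begin{definition}
An ordered pair $(i,j)$, possibly with $i=j$, is \emph{sparse} if
\[
k_{ij}+1\;\le\;\frac{s_is_j}{N}.
\]
\end{definition}

We keep each set both as a list and as a hash table. For each sparse pair
$(i,j)$ we keep the list $S_i\cap S_j$. One more hash table $H$, whose keys
are the sparse pairs, points to these lists.

\begin{theorem}\label{thm:space}
The data structure occupies $O(N)$ words.
\end{theorem}
\begin{proof}
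The sets and their hash tables take $O(N)$ words. A sparse pair takes
$O(k_{ij}+1)$ words for its list and its entry in $H$, and
\[
\sum_{(i,j)\text{ sparse}}(k_{ij}+1)
\;\le\;\sum_{i=1}^m\sum_{j=1}^m\frac{s_is_j}{N}
\;=\;\frac{N\cdot N}{N}\;=\;N.
\]
Nothing is stored for the other pairs.
\qed
\end{proof}

\subsection{Query Answering}
Given $i$ and $j$, we look up $(i,j)$ in $H$. If it is there, we report the
stored list. If it is not, we scan. In both cases the output is
$S_i\cap S_j$, with each element reported once.

\begin{theorem}\label{thm:time}
A query takes $O(\sqrt{N(k+1)})$ time in the worst case.
\end{theorem}
\begin{proof}
A sparse pair takes $O(k+1)$ time, which is within the bound because
$k\le N$. Any other pair takes $O(\min(s_i,s_j))$ time, and
\[
\min(s_i,s_j)\;\le\;\sqrt{s_is_j}\;<\;\sqrt{N(k+1)},
\]
where the last inequality says exactly that the pair is not sparse.
\qed
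\end{proof}

\begin{corollary}[Cohen and Porat \cite{CP10}]\label{cor:main}
The FSI problem has a solution with $O(N)$ space and $O(\sqrt{N(k+1)})$ worst
case query time.
\end{corollary}

\begin{remark}
The theorem places no limit on the preprocessing time, but the structure is
easy to build. A sparse pair has $s_is_j\ge N$, so one of its sets has size
at least $\sqrt N$. There are at most $\sqrt N$ such sets. For each of them we
look up all $N$ list entries in its hash table. This gives its intersection
with every set, and we keep the intersections of the sparse pairs. The total
is $O(N\sqrt N)$ expected time and $O(N)$ working space.
\end{remark}

\section{Variants of the Solution}\label{sec:variants}
The proof of Corollary~\ref{cor:main} is complete and does not depend on this
section.

\subsection{Solution Without Hash Tables}
Hashing is the only outside result that we used. It is just a convenience, as
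the following theorem shows.

\begin{theorem}
The bounds of Corollary~\ref{cor:main} can be achieved deterministically with
plain arrays, using no operation on the elements other than comparing and
copying them.
\end{theorem}
\begin{proof}
We first replace $H$. Renumber the sets so that $s_1\ge\cdots\ge s_m$, and
keep the new numbers in an array of $m\le N$ entries. A sparse pair $(i,j)$
satisfies $js_j\le N\le s_is_j$, and hence $j\le s_i$. So we give each $i$ an
array of $s_i$ pointers, whose entry $j$ points to the stored list if $(i,j)$
is sparse and is null otherwise. These arrays have $N$ entries in total.

Next we replace the scan. The proof of Theorem~\ref{thm:time} only needs two
sets $A,B$ of sizes $a\le b$ to be intersected in $O(\sqrt{ab})$ time. A merge
that skips over blocks, a crude form of that of Hwang and Lin \cite{HL72},
does this. Keep the sets as sorted arrays. Find the least positive integer
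$g$ with $ag^2\ge b$ by counting upwards, and view $B$ as $\lceil b/g\rceil$
consecutive blocks of at most $g$ elements. Start at the first block and take
the elements $x\in A$ in increasing order. While the last element of the
current block is smaller than $x$, move to the next block, and halt if there
is none. Only the current block can now contain $x$, so compare $x$ with all
its elements. Since $g=\lceil\sqrt{b/a}\,\rceil$, the total time is
$O(b/g+ag)=O(\sqrt{ab})$.
\qed
\end{proof}

\subsection{Solution For More Space and More Sets}
The same two inequalities give a tradeoff between space and time, for any
fixed number of sets in a query. Bounds of this kind were obtained with trees
in \cite{KPP15,LT23}.

\begin{theorem}
Fix $d\ge2$ and let $N\le M\le N^d$. Using $O(M)$ space, the $k$ common
elements of any $d$ of the sets can be reported in
$O\bigl(N((k+1)/M)^{1/d}+k\bigr)$ worst case time.
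\end{theorem}
\begin{proof}
Give the tuple $(i_1,\ldots,i_d)$ a budget of $Ms_{i_1}\cdots s_{i_d}/N^d$.
If $k+1$ is at most the budget, store the answer and enter the tuple in $H$.
The budgets add up to $M$, so the space is $O(M)$. A stored answer is reported
in $O(k+1)$ time. For any other tuple, look up each element of the smallest
set in the hash tables of the other $d-1$ sets. The smallest set has at most
$(s_{i_1}\cdots s_{i_d})^{1/d}<N((k+1)/M)^{1/d}$ elements.
\qed
\end{proof}

\section{Conclusions}\label{sec:conclusions}
The theorem of Cohen and Porat follows from dividing $N$ words among the
pairs of sets in proportion to the products of their sizes. Their solutions
for common colors queries, two-dimensional substring indexing and document
listing with two patterns use the FSI structure only through its space and
query bounds. The structure of Sect.~\ref{sec:solution} can therefore replace
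the tree in all three.

Our argument is static. It would be interesting to know whether the sparse
pairs can be maintained under insertions and deletions cheaply enough to
remove the factor of $\sqrt{\log N}$ from the dynamic bounds of \cite{KPP15}.

\end{document}
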